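# A short proof of the Comte–Marie risk bound for i.i.d. paths of a fractional SDE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Comte and Marie bounded the risk of a truncated least squares estimator of the drift of a fractional SDE. Their proof combines matrix concentration with fourth-moment estimates from Malliavin calculus. We give a short, self-contained proof which uses only that the noise is centered and square integrable. It keeps the leading constants, removes the growth assumption on the derivatives of the basis, and gives a smaller remainder.

## 1. The theorem

### Setting

Let $(X^i,B^i)$, $1\le i\le N$, be independent copies of $(X,B)$, where
$$X_t=x_0+\int_0^t b(X_s)\,ds+\sigma B_t,\qquad 0\le t\le T.$$
Here $B$ is a fractional Brownian motion of index $H\in(1/2,1)$, and $b\in C^1(\mathbb R)$ has a bounded derivative. The target is $b_A=b\mathbf 1_A$ for a Borel set $A$.

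Let $\varphi=(\varphi_0,\dots,\varphi_{m-1})^\top$ be a vector of bounded measurable functions vanishing outside $A$. Write $\mathcal S_m$ for their span and $L=\sup_x|\varphi(x)|^2$. Put
$$\langle u,w\rangle_N=\frac1{NT}\sum_{i=1}^N\int_0^T u(X^i_s)w(X^i_s)\,ds,\qquad \langle u,w\rangle_f=\mathbb E\langle u,w\rangle_N .$$
The second product is that of $L^2(f_T(x)dx)$, where $f_T$ is the time-averaged density of $X$. Let $\widehat\Psi$ and $\Psi$ be the Gram matrices of $\varphi$ for these two products. Define
$$\xi_i=\frac\sigma T\int_0^T\varphi(X^i_s)\,\delta B^i_s,\qquad \bar\xi=\frac1N\sum_{i=1}^N\xi_i,\qquad \Psi_\sigma=T\,\mathbb E[\xi_1\xi_1^\top].$$

These are Skorokhod integrals. Their existence is presupposed by the definition of the estimator below. By definition, $\delta$ is the $L^2$-adjoint of the Malliavin derivative, which vanishes on constants. So **each $\xi_i$ is square integrable and centered**. Our proof needs no other property of $\delta$.

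The estimator of [5], called an oracle there, is $\widetilde b=\widehat b\,\mathbf 1_\Lambda$, where
$$\widehat b=\varphi^\top\widehat\Psi^{-1}\big(\langle\varphi,b_A\rangle_N+\bar\xi\big),\qquad 
\Lambda=\Big\{L\big(\|\widehat\Psi^{-1}\|_{\rm op}\vee1\big)\le \frac{cN}{\log(NT)}\Big\}.$$
The vector $\langle\varphi,b_A\rangle_N+\bar\xi$ is $\frac1{NT}\sum_i\int_0^T\varphi(X^i_s)\,\delta X^i_s$. By convention, the inverse of a singular matrix has infinite norm. The stability condition is
$$m\le NT,\qquad L\big(\|\Psi^{-1}\|_{\rm op}\vee1\big)\le\frac{cN}{2\log(NT)}. \tag{1}$$

### The known result

Comte and Marie assume (1). They also assume that the $\varphi_j$ are orthonormal and belong to $C^1_b(A)$, and that
$$\sup_{x\in A}|\varphi'(x)|^2\le\rho L^\kappa \tag{2}$$
for some $\rho>0$ and $\kappa\ge1$. Their cutoff constant is $c=(3\log(3/2)-1)/(7+\kappa)$, which is less than $1/32$. Their main theorem [5, Theorem 3.4] states that
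$$\mathbb E\|\widetilde b-b_A\|_N^2\le\inf_{\tau\in\mathcal S_m}\|\tau-b_A\|_f^2+\frac{2\operatorname{tr}(\Psi^{-1}\Psi_\sigma)}{NT}+C_{\rho,\kappa,\sigma}\big(1+\|b_A^2\|_f\big)\frac{\overline{\mathfrak m}(T)}{NT}. \tag{3}$$
The factor $\overline{\mathfrak m}(T)\ge1$ depends on $H$ and on an upper bound for $b'$. It equals $T^{2H}\vee1$ if that bound is zero, and grows exponentially in $T$ if the bound is positive.

Their proof follows the scheme of Cohen, Davenport and Leviatan [2] and of Comte and Genon-Catalot [3, 4]. It splits the probability space into three events and uses:

- the matrix Chernoff inequality, through [2], whose proof in [12] rests on Lieb's concavity theorem;
- a perturbation estimate for inverse Gram matrices from [4];
- an $L^4$ bound for Skorokhod integrals, obtained from a Meyer-type inequality [8] and the Malliavin derivative of $X$;
- a fourth-moment bound for $\bar\xi$, combined with (2), to control the noise when $\widehat\Psi$ is far from $\Psi$.

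Later papers treat jump diffusions [7], correlated diffusions [6], and a different estimator for fractional SDEs that inverts no Gram matrix [10]. I know of no other proof of (3).

### What is new

We use none of the four ingredients above, and prove the following.

**Theorem.** *Let $0<c\le1/32$ and $NT\ge2$, and assume (1). Then*
$$\mathbb E\|\widetilde b-b_A\|_N^2\le\inf_{\tau\in\mathcal S_m}\|\tau-b_A\|_f^2+\frac{2\operatorname{tr}(\Psi^{-1}\Psi_\sigma)}{NT}+\frac{\|b_A^2\|_f}{NT}.$$

This gives (3) with $C_{\rho,\kappa,\sigma}=1$, without assumption (2) and without the factor $\overline{\mathfrak m}(T)$.

The condition $NT\ge2$ makes explicit a restriction already present in [5], whose proof takes "$N,T$ large enough". Some such restriction is necessary: the appendix shows that (3) fails as $NT\downarrow1$.

The difficulty in (3) is that $\bar\xi$ and $\widehat\Psi$ are dependent. The earlier proof separates them by the Cauchy–Schwarz inequality, and this is why it needs fourth moments. We instead carry the squared noise as a weight through a Chernoff-type induction. This weighted inequality, Lemma 2, is the new step. It controls both the variance and the probability of truncation.

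The use of the trace exponential is due to Ahlswede and Winter [1]. Replacing summands one at a time is Lindeberg's method; see [12, 13] for related matrix comparisons. The Pythagorean decompositions are those of [2, 3, 5].

## 2. A weighted trace inequality

For a symmetric $m\times m$ matrix $Q$, put $F(Q)=\operatorname{tr}e^{-Q}$. We write $\preceq$ for the positive semidefinite order.

The first lemma is standard. It follows from convexity and the Golden–Thompson inequality, but Taylor's formula is enough. The estimate in its proof is the one behind the mean value trace inequality of [9].

**Lemma 1.** *Let $0\preceq G\preceq I$ and $g=\operatorname{tr}(Ge^{-Q})/F(Q)$, so that $0\le g\le1$. For $t\ge0$,*
$$1-tg\ \le\ \frac{F(Q+tG)}{F(Q)}\ \le\ 1-\Big(t-\frac{t^2}2\Big)g .$$

*Proof.* Let $P=Q+tG$ and $h(t)=F(P)$. The identity $\frac d{dt}e^{-P}=-\int_0^1e^{-uP}Ge^{-(1-u)P}du$ gives $h'(t)=-\operatorname{tr}(Ge^{-P})$. In an orthonormal eigenbasis of $P$, with eigenvalues $\lambda_j$, it also gives
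$$h''(t)=\sum_{j,k}G_{jk}^2\int_0^1e^{-u\lambda_j-(1-u)\lambda_k}\,du\ \ge 0.$$
By convexity, each integral is at most $(e^{-\lambda_j}+e^{-\lambda_k})/2$. Since $G^2\preceq G$ and $h'$ is nondecreasing,
$$0\le h''(t)\le\operatorname{tr}(G^2e^{-P})\le-h'(t)\le-h'(0)=gF(Q).$$
Taylor's formula at $0$ gives both bounds. ∎

**Lemma 2.** *Let $(G_i,z_i)$, $1\le i\le N$, be independent copies of a pair $(G,z)$, where $0\preceq G\preceq I$ and $z$ is a centered random vector with $v=\mathbb E|z|^2<\infty$. The dependence between $G$ and $z$ is arbitrary. Put $M=\sum_iG_i$, $\overline M=\mathbb EM$ and $S=\sum_iz_i$. For every symmetric $Q$ and every $a\ge0$,*
$$\mathbb E\big[(a+|S|^2)\,F(Q+M/2)\big]\le(a+6Nv)\,F(Q+\overline M/3).$$

*Proof.* Fix a vector $x$, and let $g$ be as in Lemma 1. We have $|x+z|^2\ge\frac89|x|^2-8|z|^2$, because the difference is $|x/3+3z|^2$. Together with the upper bound of Lemma 1, this gives
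$$\begin{aligned}
(a+|x+z|^2)\frac{F(Q+G/2)}{F(Q)}&\le\Big(1-\frac{3g}8\Big)(a+|x+z|^2)\\
&\le\Big(1-\frac g3\Big)(a+|x|^2)+2x^\top z+4|z|^2 .
\end{aligned}$$
Since $\mathbb Ez=0$ and $1-\mathbb Eg/3\ge2/3$, the last line has expectation at most $(1-\mathbb Eg/3)(a+6v+|x|^2)$. As $g$ is linear in $G$, the lower bound of Lemma 1, applied to $\mathbb EG$, yields
$$\mathbb E\big[(a+|x+z|^2)\,F(Q+G/2)\big]\le(a+6v+|x|^2)\,F(Q+\mathbb EG/3).$$
Apply this to the pairs $i=N,N-1,\dots,1$ in turn, conditionally on the pairs of smaller index. Each step deletes $z_i$, replaces $G_i/2$ by $\mathbb EG/3$, and adds $6v$ to $a$. ∎

## 3. Proof of the theorem

**Step 1: normalization.** Put $\mu=\log(NT)/c$, so that $\mu\ge32\log(NT)>21$. Take
$$G_i=\frac1{LT}\int_0^T\varphi(X^i_s)\varphi(X^i_s)^\top ds,\qquad z_i=\Psi^{-1/2}\xi_i .$$
Then $0\preceq G_i\preceq I$, and in the notation of Lemma 2,
$$M=\frac NL\widehat\Psi,\qquad \overline M=\frac NL\Psi,\qquad |S|^2=N^2\,\bar\xi^\top\Psi^{-1}\bar\xi,\qquad v=\frac{\operatorname{tr}(\Psi^{-1}\Psi_\sigma)}T.$$
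Condition (1) gives $\overline M\succeq2\mu I$. It also gives $L\le N/(2\mu)$, so $\Lambda=\{M\succeq\mu I\}$.

**Step 2: one random variable controls $\widehat\Psi$.** Let
$$W=\operatorname{tr}\exp\big(\tfrac27\overline M-\tfrac12M\big).$$
With $Q=-\frac27\overline M$, we have $W=F(Q+M/2)$ and
$$F(Q+\overline M/3)=F(\overline M/21)\le me^{-2\mu/21}\le m(NT)^{-3}\le(NT)^{-2}.$$
Apply Lemma 2 twice: first with $a=1$ and the $z_i$ replaced by $0$, then with $a=0$. This gives
$$\mathbb EW\le\frac1{(NT)^2},\qquad \mathbb E\big[W|S|^2\big]\le\frac{6Nv}{(NT)^2}\le\frac32Nv. \tag{4}$$

Every eigenvalue of $\frac27\overline M-\frac12M$ is at most $\log W$. In other words,
$$\tfrac47\overline M\preceq M+2(\log W)I. \tag{5}$$
If $W\le1$, then (5) gives $M\succeq\frac87\mu I$, so $\Lambda$ holds. By Markov's inequality,
$$\mathbb P(\Lambda^c)\le(NT)^{-2}. \tag{6}$$
On $\Lambda$ we have $I\preceq M/\mu$. Hence (5) gives $\frac47\overline M\preceq ZM$, where $Z=1+\frac2\mu\log(1+W)$. Inverting,
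$$\widehat\Psi^{-1}\preceq\tfrac74Z\,\Psi^{-1}\quad\text{on }\Lambda. \tag{7}$$

**Step 3: the risk.** On $\Lambda$, the function $\widehat b$ is the $\langle\cdot,\cdot\rangle_N$-orthogonal projection of $b_A$ onto $\mathcal S_m$, plus $\varphi^\top\widehat\Psi^{-1}\bar\xi$. By Pythagoras' theorem,
$$\|\widetilde b-b_A\|_N^2\le\inf_{\tau\in\mathcal S_m}\|\tau-b_A\|_N^2+\mathbf 1_\Lambda\,\bar\xi^\top\widehat\Psi^{-1}\bar\xi+\mathbf 1_{\Lambda^c}\|b_A\|_N^2 .$$

The first term has expectation at most $\inf_{\tau\in\mathcal S_m}\|\tau-b_A\|_f^2$.

For the second term, use (7), (4), $Z\le1+2W/21$ and $\mathbb E|S|^2=Nv$. Its expectation is at most
$$\frac7{4N^2}\,\mathbb E\Big[\Big(1+\frac{2W}{21}\Big)|S|^2\Big]\le\frac74\cdot\frac87\cdot\frac vN=\frac{2\operatorname{tr}(\Psi^{-1}\Psi_\sigma)}{NT}.$$

For the third term, Jensen's inequality gives $\mathbb E\|b_A\|_N^4\le\|b_A^2\|_f^2$. By Cauchy–Schwarz and (6), its expectation is at most $\|b_A^2\|_f/(NT)$. This proves the theorem. ∎

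**Remark.** The proof uses only that the pairs $(X^i,\xi_i)$ are i.i.d. and that $\xi_i$ is centered and square integrable. It therefore applies to any noise with these properties. For $1<NT<2$, the same proof gives the bound with the factor $2$ replaced by $\frac74\big(1+\frac{12}{\mu(NT)^2}\big)$.

## 4. The integrated risk

The same estimates give the companion result [5, Corollary 3.5], again with the original leading constants and a smaller remainder.

**Corollary.** *Under the assumptions of the theorem,*
$$\mathbb E\|\widetilde b-b_A\|_f^2\le\Big(1+\frac{4c}{\log(NT)}\Big)\inf_{\tau\in\mathcal S_m}\|\tau-b_A\|_f^2+\frac{8\operatorname{tr}(\Psi^{-1}\Psi_\sigma)}{NT}+\frac{\|b_A\|_f^2}{(NT)^2}.$$

*Proof.* Let $b_m$ be the $\langle\cdot,\cdot\rangle_f$-orthogonal projection of $b_A$ onto $\mathcal S_m$, and let $r=b_A-b_m$. The vectors $\eta_i=\frac1T\int_0^T(r\varphi)(X^i_s)\,ds$ are centered, by orthogonality. Put $z_i'=\Psi^{-1/2}(\xi_i+\eta_i)$ and $S'=\sum_iz_i'$. By Jensen's inequality and (1),
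$$v':=\mathbb E|z_1'|^2\le2v+2L\|\Psi^{-1}\|_{\rm op}\|r\|_f^2\le2v+\frac N\mu\|r\|_f^2.$$
On $\Lambda$ we have $\widehat b-b_m=\frac1N\varphi^\top\widehat\Psi^{-1}\Psi^{1/2}S'$. So (7) gives
$$\|\widehat b-b_m\|_f^2=\frac1{N^2}\big|\Psi^{1/2}\widehat\Psi^{-1}\Psi^{1/2}S'\big|^2\le\frac{49}{16N^2}Z^2|S'|^2 .$$
Now $Z^2\le(1+W)^{4/\mu}\le1+4W/21$, and (4) holds with $(S',v')$ in place of $(S,v)$. Therefore
$$\mathbb E\big[\mathbf 1_\Lambda\|\widehat b-b_m\|_f^2\big]\le\frac{49}{16}\cdot\frac97\cdot\frac{v'}N\le\frac{4v'}N\le\frac{8v}N+\frac4\mu\|r\|_f^2 .$$
Finally, Pythagoras' theorem gives
$$\|\widetilde b-b_A\|_f^2\le\|r\|_f^2+\mathbf 1_\Lambda\|\widehat b-b_m\|_f^2+\mathbf 1_{\Lambda^c}\|b_A\|_f^2.$$
Take expectations and use (6). ∎

## Appendix: $NT$ must stay away from 1

This appendix is not used above. It shows that the condition $NT\ge2$ cannot be relaxed to $NT>1$, even under all the assumptions of [5].

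**Proposition.** *No finite constant depending only on $\rho,\kappa,\sigma,H$ makes (3) valid for all $NT>1$.*

*Proof.* Take $A=\mathbb R$, $b=0$ and $\sigma=\kappa=N=m=1$. Let $\varphi\in C^1_b(\mathbb R)$ be positive and integrable, with primitive $\Phi$. Put $J_T=\int_0^T\varphi(X_s)^2ds$. The Itô formula for fractional Brownian motion [11, Section 5.2], which holds when $\Phi,\Phi',\Phi''$ are bounded and continuous, gives
$$D_T:=\int_0^T\varphi(X_s)\,\delta B_s=\Phi(X_T)-\Phi(x_0)-H\int_0^T\varphi'(X_s)s^{2H-1}ds.$$
The loss is $\mathbf 1_\Lambda D_T^2/(TJ_T)$. As $T\downarrow1$, condition (1) eventually holds and $\mathbf 1_\Lambda\to1$ almost surely. By Fatou's lemma and dominated convergence, (3) would imply
$$\mathbb E\big[D_1^2/J_1\big]\le2\,\mathbb E[D_1^2]/\mathbb E[J_1]+C_\rho\qquad\text{whenever }\|\varphi'\|_\infty^2\le\rho\|\varphi\|_\infty^2. \tag{8}$$
This statement is invariant under scaling of $\varphi$, so we need not normalize $\varphi$.

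Let $X^*=\max_{[0,1]}X$. Choose $y$ such that $E=\{x_0<X^*<y\}$ has positive probability. Fix a smooth nonzero $\chi\ge0$ with compact support in $(y,\infty)$. For $k\ge1$, take $\varphi=\chi+\varepsilon_k\psi_k$, where $\psi_k\in C_b^1(\mathbb R)$ is positive, integrable, and equal to $e^{kx}$ on $(-\infty,y]$.

Choose $\varepsilon_k>0$ so small that $\|\varphi'\|_\infty^2/\|\varphi\|_\infty^2$ and $\mathbb E[D_1^2]/\mathbb E[J_1]$ are within $1$ of their values for $\chi$. Then (8) bounds $\mathbb E[D_1^2/J_1]$ uniformly in $k$.

Now fix a path in $E$. Below, $k$ is large and implied constants may depend on the path. Put $I_k=\int_0^1e^{k(X_s-X^*)}ds$. The path is $\alpha$-Hölder for some $\alpha>1/2$, so $I_k\gtrsim k^{-1/\alpha}$ and $k^2I_k\to\infty$.

Since $X_0<X^*$, a small fixed neighborhood of $s=0$ contributes exponentially little to $I_k$. Hence $\int_0^1e^{k(X_s-X^*)}s^{2H-1}ds\gtrsim I_k$. Also $|\Phi(X_1)-\Phi(x_0)|\le\varepsilon_ke^{kX^*}/k$, and $1/k=o(kI_k)$. It follows that
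$$|D_1|\gtrsim\varepsilon_ke^{kX^*}kI_k,\qquad J_1\le\varepsilon_k^2e^{2kX^*}I_k .$$
Thus $D_1^2/J_1\gtrsim k^2I_k\to\infty$ on $E$. By Fatou's lemma, this contradicts the uniform bound. ∎

## References

1. R. Ahlswede and A. Winter, *Strong converse for identification via quantum channels*, IEEE Trans. Inform. Theory 48 (2002), 569–579.
2. A. Cohen, M. A. Davenport and D. Leviatan, *On the stability and accuracy of least squares approximations*, Found. Comput. Math. 13 (2013), 819–834.
3. F. Comte and V. Genon-Catalot, *Nonparametric drift estimation for i.i.d. paths of stochastic differential equations*, Ann. Statist. 48 (2020), 3336–3365.
4. F. Comte and V. Genon-Catalot, *Regression function estimation as a partly inverse problem*, Ann. Inst. Statist. Math. 72 (2020), 1023–1054.
5. F. Comte and N. Marie, *Nonparametric estimation for i.i.d. paths of fractional SDE*, Stat. Inference Stoch. Process. 24 (2021), 669–705; arXiv:2004.03417.
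6. F. Comte and N. Marie, *Nonparametric drift estimation from diffusions with correlated Brownian motions*, arXiv:2210.13173.
7. H. Halconruy and N. Marie, *On a projection least squares estimator for jump diffusion processes*, Ann. Inst. Statist. Math. 76 (2024), 209–234.
8. Y. Hu, D. Nualart and H. Zhou, *Drift parameter estimation for nonlinear stochastic differential equations driven by fractional Brownian motion*, Stochastics 91 (2019), 1067–1091.
9. L. Mackey, M. I. Jordan, R. Y. Chen, B. Farrell and J. A. Tropp, *Matrix concentration inequalities via the method of exchangeable pairs*, Ann. Probab. 42 (2014), 906–945.
10. N. Marie, *On a calculable Skorokhod's integral based projection estimator of the drift function in fractional SDE*, arXiv:2307.04949.
11. D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed., Springer, 2006.
12. J. A. Tropp, *User-friendly tail bounds for sums of random matrices*, Found. Comput. Math. 12 (2012), 389–434.
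13. J. A. Tropp, *Comparison theorems for the minimum eigenvalue of a random positive-semidefinite matrix*, arXiv:2501.16578.
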